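# Uniqueness of helicity in every smoothness class, and without differentiability below $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $C^1$ invariant of smooth exact divergence-free fields on a closed 3-manifold is a function of the helicity if and only if its derivative has a continuous density at a generic field. This contains the theorems of Enciso–Peralta-Salas–Torres de Lizaur ($C^1$ fields) and Khesin–Peralta-Salas–Yang ($C^k$ fields, $k\ge4$), and settles the open cases $k=2,3$. We also prove that below $C^1$ no differentiability is needed: every continuous invariant of Hölder, continuous or $L^2$ exact fields is a function of the helicity. This fails for $C^1$ fields.

## 1. Introduction

Let $M$ be a closed connected Riemannian 3-manifold with volume form $\mu$. We identify a vector field $w$ with the 2-form $\omega=\iota_w\mu$, and call $w$ *exact* if $\omega$ is exact. Let $\mathcal E^k$ be the space of exact $C^k$ fields, and let $\mathcal E=\mathcal E^\infty$. The helicity is $\mathcal H(d\lambda)=\int\lambda\wedge d\lambda$. It satisfies

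$$\mathcal H(\omega+d\beta)=\mathcal H(\omega)+2\int\beta\wedge\omega+\int\beta\wedge d\beta. \tag{1}$$

A functional $I$ is an *invariant* if $I(\Phi^*\omega)=I(\omega)$ whenever $\Phi$ is the time-one map of a smooth volume-preserving isotopy. Arnold and Khesin [AK, §I.9] conjectured that helicity is the only integral invariant.

### Known results

An invariant on $\mathcal E^k$ is called *regular* if it is $C^1$ and $DI_w(u)=\int K(w)\cdot u\,\mu$ for a continuous map $K:\mathcal E^k\to\mathcal E^k$.

* Enciso, Peralta-Salas and Torres de Lizaur [EPT] proved that regular invariants on $\mathcal E^1$ are functions of $\mathcal H$.
* Khesin, Peralta-Salas and Yang [KPY] proved this for $4\le k\le\infty$. They note that no case implies another, and they leave $k=2,3$ open.
* Kudryavtseva [Ku] proved a local version for nonvanishing forms on manifolds with boundary, and a global one for flows with a cross-section. She assumes invariance under all diffeomorphisms isotopic to the identity, and a derivative whose density is continuous and depends continuously on the form in the $C^1$ topology.
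* In the opposite direction, Cardona, Chaidez and Torres de Lizaur [CCT] showed that uniqueness fails badly for invariants that are merely continuous in the $C^1$ topology.

### New results

We say that $I:\mathcal E\to\mathbb R$ is $C^1$ if

$$T_\omega(\beta):=\tfrac{d}{dt}\big|_{t=0}I(\omega+t\,d\beta)$$

exists for all $\omega\in\mathcal E$ and all smooth 1-forms $\beta$, and is jointly continuous in the $C^\infty$ topologies. Then $I$ is continuous, $T_\omega$ is a current, and the chain rule holds.

**Theorem A.** *For a $C^1$ invariant $I:\mathcal E\to\mathbb R$ the following are equivalent.*

*(a) $I=f\circ\mathcal H$ for some $f\in C^1(\mathbb R)$.*

*(b) For each $\omega$ in some residual subset of $\mathcal E$ there is a continuous vector field $Y$ with $T_\omega(\beta)=\int\beta(Y)\,\mu$ for all $\beta$.*

*(c) $I(\Phi^*\omega)=I(\omega)$ for all 2-forms $\omega\in\mathcal E$ and all diffeomorphisms $\Phi$ isotopic to the identity, volume-preserving or not.*

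In (b) nothing is assumed about the dependence of $Y$ on $\omega$. In (c) the derivative may be an arbitrary current.

**Corollary 1.** *Let $1\le k\le\infty$ and let $I$ be a $C^1$ invariant on $\mathcal E^k$. Suppose that at each smooth $w$ we have $DI_w(u)=\int K(w)\cdot u\,\mu$ for some $C^1$ field $K(w)$. Then $I=f\circ\mathcal H$ with $f\in C^1(\mathbb R)$. In particular, this holds for all regular invariants and all $k$, including $k=2,3$.*

Indeed, (b) holds with $Y=\operatorname{curl}K(w)$, and $\mathcal E$ is dense in $\mathcal E^k$.

The second theorem makes no assumption on derivatives. Let $\mathcal E^{1-}$ be the Fréchet completion of $\mathcal E$ with respect to all the Hölder norms $C^\alpha$, $\alpha<1$.

**Theorem B.** *Every continuous invariant $I:\mathcal E^{1-}\to\mathbb R$ equals $f\circ\mathcal H$ for some continuous $f$.*

**Corollary 2.** *The same holds on the closure of $\mathcal E$ in $C^\alpha$ $(0\le\alpha<1)$, in $L^p$ $(3/2\le p<\infty)$, and in $H^s$ $(-1/2\le s<1)$.*

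Indeed, $\mathcal E^{1-}$ embeds continuously and densely in each of these spaces, and $\mathcal H$ is continuous on them.

For example, consider the integral invariants of the original conjecture,

$$\int_{M^n}G(x_1,\dots,x_n,w(x_1),\dots,w(x_n)).$$

Suppose that $G$ is measurable, continuous in the vector arguments, and dominated by an $L^1(M^n)$ function whenever these stay bounded. The functional is then $C^0$-continuous by dominated convergence. So if it is invariant, it is a function of the helicity. No differentiability of $G$ is required.

The proof of Theorem A uses the following result, which answers the question in the final Remark of [EPT].

**Theorem C.** *For $1\le k\le\infty$, the fields in a residual subset of $\mathcal E^k$ have no nonconstant $C^1$ first integral.*

**Sharpness.** Invariants localized at zeros (see [AK, CCT]) show that some hypothesis is needed. Let $\varphi\ge0$ be smooth, vanish near $0$, and satisfy $\varphi(1)>0$. Put

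$$I_0(w)=\sum_{w(p)=0}\varphi(\det Dw(p)).$$

By the implicit function theorem, this invariant is continuous on $\mathcal E^1$ and $C^1$ on $\mathcal E$. Take a field with a zero of determinant 1, and change it elsewhere so that $\mathcal H(w)=0$, using (2) below. Then $I_0(w)>0=I_0(0)$. So (b) is not automatic, and Theorem B is false on $\mathcal E^1$. We do not decide whether the kernel hypothesis of Corollary 1 is automatic when $k=1$.

**Method.** We show that in both settings $I$ is unchanged by certain large deformations, called planar moves, which may reconnect field lines. These moves allow any local perturbation to be carried across field lines. Invariant tori, which block the transitivity argument of [EPT] in high regularity, are therefore no obstacle.

## 2. Planar moves

Let $\mathcal N\subset\mathcal E$ be the open dense set of fields whose zeros are all nondegenerate.

A *flow chart* for $\omega\in\mathcal E$ is a chart in which $\mu=dx\wedge dy\wedge dz$ and $\omega=dx\wedge dy$. One exists near any point where $\omega\neq0$. To construct it, write $\omega=\rho\,du\wedge dy$ on a transversal disc, set $x=\int_0^u\rho\,du$, and let $z$ be the flow time. This construction depends continuously on $\omega$. For $h$ compactly supported in a flow chart, (1) gives

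$$\mathcal H(\omega+t\,dh\wedge dz)=\mathcal H(\omega)+2t\int h\,\mu. \tag{2}$$

**Definition.** Let $b$ be a smooth function without critical points on an open set $U$, with $db\wedge\omega=0$ on $U$. Thus $w$ is tangent to the levels of $b$. A *planar move* replaces $\omega$ by $\omega+dh\wedge db$, where $h\in C_c^\infty(U)$.

The function $h$ need not be small. The new field is again tangent to the levels of $b$, and it has the same helicity by (1).

**Lemma 1 (sliding).** *Let $I$ be an invariant on $\mathcal E$ that is unchanged by planar moves. Let $V$ be a flow chart for $\omega$, let $P$ be a compact coordinate box, and let $\tau$ be a translation along a coordinate axis. Suppose that the convex hull of $P\cup\tau P$ lies in $V$. Then*

$$I(\omega+d\beta)=I(\omega+\tau_*d\beta)$$

*for every 1-form $\beta$ supported in $P$.*

*Proof.* Replacing $(x,y)$ by $(y,-x)$ if necessary, assume $x\circ\tau=x$. Choose $\chi,\psi\in C_c^\infty(V)$ with $\chi=1$ near $P$, and $\psi=1$ on an open box $V'$ containing $\operatorname{supp}\chi$ and its translate. Put

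$$\omega_0=\omega-d(\psi x)\wedge dy,\qquad R=d(\chi x)\wedge dy+d\beta .$$

Then $\omega_0=0$ on $V'$, and $\operatorname{supp}R\subset\operatorname{supp}\chi$.

The planar move with $U=V\setminus P$, $b=y$ and $h=(\chi-\psi)x$ takes $\omega+d\beta$ to $\omega_0+R$. In the same way, a planar move takes $\omega+\tau_*d\beta$ to $\omega_0+\tau_*R$.

Cutting off a vector potential of a constant field gives a volume-preserving isotopy supported in $V'$ whose time-one map equals $\tau$ near $\operatorname{supp}\chi$. This map carries $\omega_0+R$ to $\omega_0+\tau_*R$. ∎

## 3. Theorem A: (c) implies (a)

In this section $I$ is $C^1$ and satisfies (c). Differentiating (c) gives

$$T_{\Phi^*\omega}(\Phi^*\beta)=T_\omega(\beta),\qquad T_\omega(\iota_v\omega)=0\ \text{ for every smooth vector field } v. \tag{3}$$

**Lemma 2 (no concentration on surfaces).** *Let $(x,y,z)$ be any chart centred at $p$. If the distribution $h\mapsto T_\omega(h\,dy)$ is supported in $\{x=0\}$, then it vanishes near $p$.*

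*Proof.* After rescaling, the chart is $V=(-4,4)^3$. Let $V_1=V\cap\{|y|,|z|<1\}$. Choose smooth functions $g,g_+,g_-$ on $\mathbb R$, equal to $x$ for $|x|\ge2$, with

$$g'\ge0,\qquad g|_{[-1,1]}=0,\qquad g_\pm'>0,\qquad g_\pm(\pm1)=0.$$

Let $0\le\chi(y,z)\le1$ be compactly supported in $(-4,4)^2$ and equal to 1 on $[-1,1]^2$. Define

$$\Phi_s^\pm(x,y,z)=\Big((1-\chi)x+\chi\big[(1-s)g(x)+sg_\pm(x)\big],\ y,\ z\Big).$$

For $0<s\le1$ these maps extend by the identity to diffeomorphisms of $M$ isotopic to the identity. As $s\to0$, both families converge in $C^\infty$ to the same smooth map $\pi:M\to M$.

By (3), the distribution $h\mapsto T_{(\Phi_s^\pm)^*\omega}(h\,dy)$ on $V_1$ is supported in $\{x=\pm1\}$. The common limit $h\mapsto T_{\pi^*\omega}(h\,dy)$ is thus supported both in $\{x=1\}$ and in $\{x=-1\}$. So it vanishes on $V_1$. Letting $s\to0$ in (3), we get

$$T_\omega(h\,dy)=T_{\pi^*\omega}\big((h\circ\pi)\,dy\big)=0\qquad\text{for } h\in C_c^\infty(V_1).\qquad∎$$

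**Lemma 3.** *$I$ is unchanged by planar moves.*

*Proof.* It suffices to show that $T_\omega(h\,db)=0$ for all $\omega,b,h$ as in the definition, and then integrate along $\omega+t\,dh\wedge db$.

By a partition of unity, assume that $U$ is a coordinate cube and $b=y$. The Poincaré lemma with parameter $y$ gives $\omega=da\wedge dy$ on $U$. Take $\chi\in C_c^\infty(U)$ equal to 1 on a neighbourhood $U'$ of $\operatorname{supp}h$.

Consider replacing $a$ by $a+\chi q$, where $q(x,z)$ is a polynomial of degree at most 2 with no constant term. Call $q$ bad if the five functions $a_x,a_z,a_{xx},a_{xz},a_{zz}$ then have a common zero in $U'$. The bad $q$ form a smooth image of $U'$ in $\mathbb R^5$, hence a null set. Since $T_\omega$ is continuous in $\omega$, we may assume that these five functions have no common zero in $U'$.

Let $Z=\{a_x=a_z=0\}$. If $k\in C_c^\infty(U'\setminus Z)$, then $k\,dy=\iota_v\omega$ for

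$$v=k\,\frac{a_x\partial_x+a_z\partial_z}{a_x^2+a_z^2}.$$

By (3), the distribution $k\mapsto T_\omega(k\,dy)$ on $U'$ is supported in $Z$.

At $p\in Z\cap U'$, one of $a_x,a_z$ has differential independent of $dy$. Take it as the first coordinate of a chart centred at $p$, and take $y-y(p)$ as the second. Lemma 2 shows that the distribution vanishes near $p$. Hence it vanishes on $U'$. ∎

*Proof that (c) implies (a).* Let $\omega\in\mathcal N$. In a flow chart, (3) gives $T_\omega(h\,dx)=T_\omega(h\,dy)=0$. Apply Lemma 1 to $t\beta$ and differentiate at $t=0$. This shows that the distribution $h\mapsto T_\omega(h\,dz)$ is invariant under small translations, so it is locally constant.

Therefore $T_\omega(\beta)=2c\int\beta\wedge\omega$ locally off the zeros of $\omega$. The complement of the zeros is connected, so $c$ is a single constant.

The functional $I-c\mathcal H$ satisfies (c), and its derivative at $\omega$ is supported in the finite zero set. Lemma 2, with each coordinate in turn in the role of $y$, shows that this derivative vanishes. So $DI_\omega=c\,D\mathcal H_\omega$. Linear dependence is a closed condition, and $D\mathcal H_\omega\ne0$ for $\omega\ne0$. Hence $DI_\omega\in\mathbb R\,D\mathcal H_\omega$ for every $\omega\neq0$.

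We conclude as in [EPT, KPY]. Let $\omega_0,\omega_1\ne0$ have the same helicity $\kappa$. The quadratic form $\mathcal H$ has infinite positive and negative index. So there is $e\notin\operatorname{span}(\omega_0,\omega_1)$ that is $\mathcal H$-orthogonal to both and has $\mathcal H(e)=\kappa$. The paths $\cos t\,\omega_j+\sin t\,e$ avoid $0$ and have constant helicity. Thus $I(\omega_0)=I(e)=I(\omega_1)$.

So $I=f\circ\mathcal H$ off $0$, and also at $0$ by continuity along a ray of zero helicity. Formula (2) shows that $f$ is $C^1$. ∎

## 4. First integrals of class $C^1$

The argument of [KPY] produces invariant tori from Sard's theorem, which fails for $C^1$ functions. We use the following three results instead.

**(F1)** [ABC, Theorem 2.5] Let $F:\mathbb R^2\to\mathbb R$ be Lipschitz with compact support. For almost every $c$, the set $F^{-1}(c)$ has finite length, and each of its components is a point or a Jordan curve.

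**(F2)** (Poincaré, Kneser; see [ABZ].) Suppose that a continuous flow without fixed points on a closed connected surface has a nonperiodic recurrent orbit. Then the surface is a torus, and the flow has a global cross-section circle with irrational rotation number. The recurrent points form the unique minimal set, which is either nowhere dense or the whole torus.

**(F3)** [Fr] Suppose that an area-preserving homeomorphism of the closed annulus, isotopic to the identity, has two points with different rotation numbers. Then it has a periodic point.

**Lemma 4 (closing).** *Let $w\in\mathcal E^k$, $1\le k\le\infty$, have finitely many zeros and a first integral $F\in C^1(M)$. Let $U$ be a nonempty open set on which $dF\neq0$. Then $w$ is a limit in $\mathcal E^k$ of fields with a closed orbit meeting $U$.*

*Proof.* Assume that no closed orbit of $w$ meets $U$.

*Step 1: a compact invariant surface.* Take a small $C^1$ rectangle in $U$, transverse to $w$, on which $F$ is a coordinate. Let $\sigma_c$, $c\in J$, be its level arcs. We may take $J$ to be a compact interval such that $w\ne0$ on $F^{-1}(J)$.

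Cover $F^{-1}(J)$ by finitely many open flow boxes $V_i'\Subset V_i$. Let $p_i$ be the projection along orbits, mapping these boxes onto discs $D_i'\Subset D_i\subset\mathbb R^2$. We can arrange that on $V_i$

$$F=F_i\circ p_i,\qquad \omega=p_i^*\omega_i,$$

where $F_i\in C^1_c(\mathbb R^2)$ and $\omega_i$ is a continuous area form on $\overline{D_i}$.

By compactness there is $r>0$ with the following property. For $x\in V_i'\cap V_j'$, the holonomy taking $p_i(x)$ to $p_j(x)$ embeds the $r$-disc about $p_i(x)$ into $D_j$. It carries $F_i$ to $F_j$ and $\omega_i$ to $\omega_j$.

Choose $c\in J$ such that (F1) holds for every $F_i$ and recurrent points are dense in $\sigma_c$. Almost every $c$ works, by Poincaré recurrence and Fubini's theorem. For $x\in F^{-1}(c)\cap V_i'$, let $C_i(x)$ be the component of $F_i^{-1}(c)$ through $p_i(x)$.

Call a component *small* if it is a point, or a curve in $D_i$ enclosing $\omega_i$-area less than $A$. Since the length is finite, only finitely many components have diameter at least $r$. So we can choose $A>0$ such that all small components have diameter less than $r$. Decrease $A$ so that $C_i(x_0)$ is not small for one chosen $i$ and $x_0\in\sigma_c\cap V_i'$.

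Smallness of $C_i(x)$ does not depend on $i$. If $C_i(x)$ is a small curve, its holonomy image is a Jordan curve contained in $C_j(x)$. It therefore equals $C_j(x)$, and it encloses the same area. If $C_i(x)$ is a point, so is $C_j(x)$, because holonomy takes arcs to arcs.

Let $X$ be the set of $x\in F^{-1}(c)$ for which $C_i(x)$ is not small. The non-small components meeting $D_i'$ have diameters bounded below, so there are finitely many of them. Thus $X\cap V_i'$ is the preimage in $V_i'$ of finitely many disjoint Jordan curves. Hence $X$ is a compact invariant topological surface without boundary.

Smallness is locally constant along $\sigma_c$, so $\sigma_c$ lies in a component $\Sigma$ of $X$. Near $\sigma_c$, nonperiodic recurrent points are dense in $\Sigma$. By (F2), $\Sigma$ is a torus on which the flow is minimal.

*Step 2: a neighbourhood of $\Sigma$.* Every orbit in $\Sigma$ meets $U$ within a bounded time. Since $dF$ is flow-invariant, $dF\ne0$ on $\Sigma$. So $\Sigma$ is a $C^1$ torus with an invariant neighbourhood $N\cong\Sigma\times[-\delta,\delta]$, in which $F-c$ is the second coordinate. Put $N_+=\Sigma\times[0,\delta]$. For small $\delta$, every orbit starting in $N$, of any field close to $w$, meets $U$.

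The cross-section circle defines a map $\Sigma\to\mathbb R/\mathbb Z$ in a primitive cohomology class, whose lift grows by 1 between returns. Extend it to a neighbourhood, smooth it, average it along the flow over a long time, and smooth it again. After decreasing $\delta$, this gives a smooth map $s$ to $\mathbb R/\mathbb Z$, defined near $N$, with $ds(w)>0$.

*Step 3: the perturbation.* Take $\zeta\in C_c^\infty(\operatorname{int}N)$ equal to 1 near $\Sigma$, and put

$$\omega_t=\omega+t\,d(\zeta\,ds).$$

Then $w_t=w$ near $\partial N_+$ and $ds(w_t)=ds(w)>0$. The map $s$ fibres $N_+$ over the circle. Its fibre $\mathcal A$ is connected and orientable with fundamental group $\mathbb Z$, so it is an annulus. The return map $P_t$ of $w_t$ on $\mathcal A$ preserves $\omega_t|_{\mathcal A}$ and each boundary circle. In particular, it is isotopic to the identity.

Choose a smooth closed 1-form $\eta$ near $N$ such that $[\eta],[ds]$ is a basis of $H^1(N;\mathbb R)$. Subtracting a multiple of $ds$, assume that $\eta$ has zero average along the orbits in $\Sigma$.

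Let $\Theta_t(x)$ be the integral of $\eta$ along the orbit from $x\in\mathcal A$ to $P_t(x)$. On the universal cover of $\mathcal A$, write $\eta=de$. Then $\Theta_t=e\circ\widetilde P_t-e+\text{const}$. So the Birkhoff average of $\Theta_t$ is an affine function of the rotation number, and it vanishes on $\mathcal A\cap\Sigma$.

If $P_t$ has no periodic point, then (F3) and Birkhoff's theorem give

$$0=\int_{\mathcal A}\Theta_t\,\omega_t=\int_{N_+}\eta\wedge\omega_t=\int_{N_+}\eta\wedge\omega\ \pm\ t\int_\Sigma\eta\wedge ds .$$

The last integral is nonzero, so this holds for at most one $t$. For all other small $t$, the field $w_t$ has a closed orbit in $N_+$, and this orbit meets $U$. ∎

*Proof of Theorem C.* Call a closed orbit nondegenerate if its linearized return map has trace different from 2. Let $O_U\subset\mathcal E^k$ be the open set of fields with a nondegenerate closed orbit meeting $U$.

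We recall why every field $w$ with a closed orbit meeting $U$ lies in $\overline{O_U}$. Choose smooth exact fields $u_1,u_2$, supported in a small ball on the orbit, which to first order move the return point in independent directions. By the implicit function theorem, any smooth exact $w'$ near $w$ has a small correction $w'+s_1u_1+s_2u_2$ with a nearby closed orbit. So we may assume that $w$ is smooth.

In a flow chart centred on the orbit, add $t\,d\big(\chi\cdot(x^2+y^2)\big)\wedge dz$, where $\chi\ge0$ is a bump function at the origin with small support. This composes the linearized return map with a rotation whose angle is a nonzero multiple of $t$. The trace is then different from 2 for small $t\ne0$.

Now let $U$ range over a countable basis of $M$. Intersect the open dense sets $O_U\cup(\mathcal E^k\setminus\overline{O_U})$ with the open dense set of fields with nondegenerate zeros. Suppose that a field $w$ in this residual set has a nonconstant $C^1$ first integral $F$. Choose $U$ with $dF\neq0$ on $U$.

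Lemma 4 gives $w\in\overline{O_U}$, hence $w\in O_U$. But along any closed orbit meeting $U$, the nonzero covector $dF$ is fixed by the linearized return map. This map has determinant 1, so its trace is 2, a contradiction. ∎

*End of the proof of Theorem A.* Clearly (a) implies (b), with $Y=2f'(\mathcal H(w))\,w$.

Assume (b), and let $\omega$ lie in the residual sets of both (b) and Theorem C. Invariance gives

$$0=T_\omega(\iota_v\omega)=\int\omega(v,Y)\,\mu$$

for all smooth divergence-free $v$. As in [EPT], the Hodge decomposition gives $\iota_Y\omega=dF$. Here $F\in C^1$, because $Y$ is continuous. Since $dF(w)=0$, Theorem C gives $\iota_Y\omega=0$.

Thus $T_\omega(\iota_v\omega)=0$ for *every* smooth $v$. By density and continuity, this holds for all $\omega\in\mathcal E$. Along any isotopy, $\omega_t=\Phi_t^*\omega$ satisfies $\dot\omega_t=d\iota_{v_t}\omega_t$ for some $v_t$. So $I(\omega_t)$ is constant, which is (c). Section 3 shows that (c) implies (a). ∎

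## 5. Planar moves are invisible below $C^1$

We construct volume-preserving maps that fold a cube into an ever thinner tube, while the surrounding field converges. The construction is in the spirit of the Sakharov–Zeldovich stretching (see [AK, Ch. III]) and of the Sard-type counterexamples in [Wh, ABC].

Use coordinates $(x_1,x_2,y)$ on $\mathbb R^3$. Let $G(B)$ be the group of time-one maps of smooth volume-preserving isotopies supported in $B$. The letter $C$ denotes absolute constants, which may change from line to line.

**Lemma 5 (folding).** *Let $N\ge2$ and $0<\varepsilon\le1$. Let $B=J_1\times J_2\times J_3$ be a compact box with $2\le|J_1|\le4$. Form $B^+$ by adding $\varepsilon$ at both ends of $J_1$ and $J_2$, and $25$ at both ends of $J_3$. There is $g\in G(B^+)$ such that:*

1. *$|Dg|+|D^2g|\le(N/\varepsilon)^C$ on $\mathbb R^3$;*
2. *on $B$, the map $g$ preserves $x_2$ and acts on $(x_1,y)$ independently of $x_2$, with $|\partial_{x_1}g|\le C/N$ and $|\partial_yg|\le CN$.*

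*Proof.* Put $\delta=\varepsilon/100$. After a translation and a division of lengths by a factor in $[2,5]$, we may assume $J_1=[3\delta,1-3\delta]$.

Let $A$ be the even piecewise linear function with $A(0)=0$ whose second derivative is the sum of the unit masses at the points of $2\mathbb Z$. Define

$$W_0(X,\phi)=A(\phi+X)-A(\phi-X)-X\phi\quad\text{for }0\le X\le1,$$

and $W_0=0$ for other $X$. This function is odd and 2-periodic in $\phi$, and it equals $\min(X,\phi)-X\phi$ on $[0,1]^2$. It vanishes at $X=0$ and $X=1$. It follows that $W_0$ is Lipschitz, that $|\partial_XW_0|\le1$, and that $\partial_X\partial_\phi W_0\ge-1$ as a distribution on $\mathbb R^2$.

Mollify $W_0$ in each variable with an even nonnegative kernel of radius $\delta$. The result $W$ is supported in $-\delta\le X\le1+\delta$ and satisfies $|W_X|\le1$ and $W_{X\phi}\ge-1$. For $\delta\le X\le1-\delta$ we have

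$$W=\tilde A(\phi+X)-\tilde A(\phi-X)-X\phi,$$

where $m:=\tilde A''\ge0$ is supported within $2\delta$ of $2\mathbb Z$. If $X\in J_1$, then $2X$ is at distance at least $6\delta$ from $2\mathbb Z$. So at most one of $m(\phi+X)$ and $m(\phi-X)$ is nonzero.

Choose a cutoff $0\le\chi(y,x_2)\le1$, equal to 1 near $(J_3+[-1,1])\times J_2$ and supported in $(J_3+[-5,5])\times(J_2+[-\delta,\delta])$. We require $|\chi_y|\le1/2$, and that the derivatives of order $j\le3$ are $O(\delta^{-j})$. Put $\theta=1-1/N$. Treating $x_2$ as a parameter, define the generating function

$$S(X,y)=Xy+\frac{\theta}{N}\,\chi(y,x_2)\,W(X,Ny).$$

Then

$$S_{Xy}=1+\theta\chi W_{X\phi}+\frac\theta N\chi_yW_X\ \ge\ \frac1{2N}.$$

So $(X,y)\mapsto(X,S_X)$ and $(X,y)\mapsto(S_y,y)$ are compactly supported diffeomorphisms of the plane with the same Jacobian $S_{Xy}$. Hence

$$g:(X,x_2,S_X)\longmapsto(S_y,x_2,y)$$

is a volume-preserving diffeomorphism supported in $B^+$. Replacing $\chi$ by $t\chi$ gives the isotopy. The derivatives of $S-Xy$ up to order three are polynomially bounded in $N/\varepsilon$. Together with the lower bound on $S_{Xy}$, this gives statement 1.

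Put $Y=S_X$. Since $|Y-y|\le1/N$, we have $\chi=1$ near the points corresponding to $B$. At these points set

$$q=\theta\big[m(Ny+X)-m(Ny-X)\big],\qquad\Delta=\frac1N+|q|.$$

Then $S_{XX}=q/N$, $S_{yy}=Nq$ and $S_{Xy}=\Delta$. Therefore

$$\frac{\partial(S_y,y)}{\partial(X,Y)}=\begin{pmatrix}\Delta-q^2/\Delta& Nq/\Delta\\[1mm] -q/(N\Delta)&1/\Delta\end{pmatrix}.$$

We have $\Delta-q^2/\Delta=(\Delta+|q|)/(N\Delta)$. So the entries of the first column are at most $2/N$ in absolute value, and those of the second are at most $N$. This gives statement 2. ∎

**Lemma 6 (squeezing).** *Let $Q=[-1,1]^3$. There is a sequence $\Phi_n\in G(2Q)$ with the following properties. Let $v$ be any smooth field near $2Q$ with $dy(v)=0$, and let $\alpha<1$. Then $(\Phi_n)_*v-v$ converges in $C^\alpha$. If $\operatorname{supp}v\subset Q$, then $(\Phi_n)_*v\to0$ in $C^\alpha$.*

*Proof.* Put

$$r_n=1+\tfrac1n,\qquad\ell_n=\tfrac1{n!},\qquad P_n=\operatorname{diag}(1,1,\ell_n^{-3}),\qquad B_n=P_n(r_nQ).$$

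*One stage.* Let $r'=(r_n+r_{n-1})/2$, $\varepsilon=r'-r_n$, $N=n$ and $L=\operatorname{diag}(1,1,n)$. Fix $n_0$ such that $\varepsilon\,\ell_{n-1}^{-3}\ge25$ for all $n>n_0$.

Let $g'$ be given by Lemma 5 for the box $P_{n-1}(r'Q)$. Let $g''$ be given by Lemma 5, with $x_1$ and $x_2$ exchanged, for the box $LP_{n-1}(r_nQ)$. Then $L^{-1}g''L$ is supported in $P_{n-1}(r'Q)$. The map

$$g_n:=g'\circ L^{-1}g''L\in G(B_{n-1})$$

satisfies $|Dg_n|+|D^2g_n|\le n^C$ everywhere. On $P_{n-1}(r_nQ)$, the factor $Dg''$ commutes with $\operatorname{diag}(n,1,1)$, so

$$Dg_n\operatorname{diag}(n,n,n^{-2})=\big[Dg'\operatorname{diag}(n,1,n^{-1})\big]\big[Dg''\operatorname{diag}(1,n,n^{-1})\big].\tag{4}$$

By Lemma 5, the right side has norm at most $C$.

*Iteration.* Put $\Phi_{n_0}=\mathrm{id}$ and $\Phi_n=\Phi_{n-1}\circ P_{n-1}^{-1}g_nP_{n-1}$. Let $E_n=\Phi_n\circ P_n^{-1}$. Then

$$E_n=E_{n-1}\circ\Gamma_n,\qquad\Gamma_n=g_n\circ\operatorname{diag}(1,1,n^{-3}):B_n\to B_{n-1}.$$

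On $B_n$ we have $|D\Gamma_n|\le C/n$ by (4), and $|D^2\Gamma_n|\le n^C$.

Let $a_n$ and $b_n$ be the suprema over $B_n$ of $|DE_n|/\ell_n$ and $|D^2E_n|/\ell_n$. The chain rule gives $a_n\le Ca_{n-1}$ and $b_n\le Cb_{n-1}+n^Ca_{n-1}$. Since $\det DE_n=\ell_n^3$, we obtain on $B_n$

$$|DE_n|+|D^2E_n|\le C^n\ell_n,\qquad|(DE_n)^{-1}|\le C^n/\ell_n .$$

Let $Z$ be a smooth field supported in $B_n$. Then $(E_n)_*Z=(DE_n\,Z)\circ E_n^{-1}$ has sup norm at most $C^n\ell_n\|Z\|_{C^1}$ and gradient at most $C^n\|Z\|_{C^1}$. Interpolation gives

$$\|(E_n)_*Z\|_{C^\alpha}\le C^n\ell_n^{1-\alpha}\|Z\|_{C^1}.\tag{5}$$

Since $dy(v)=0$, the field $V_n=(P_n)_*v$ is simply $v(x_1,x_2,\ell_n^3y)$. Its $C^1$ norm is at most that of $v$. Moreover,

$$(\Phi_{n+1})_*v-(\Phi_n)_*v=(E_n)_*\big[(g_{n+1})_*V_n-V_n\big].$$

The bracket is supported in $B_n$ and has $C^1$ norm at most $n^C\|v\|_{C^1}$. The series $\sum C^n(n!)^{\alpha-1}$ converges, so (5) proves the first claim.

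If $\operatorname{supp}v\subset Q$, then $V_n$ is supported in $B_n$ and $(\Phi_n)_*v=(E_n)_*V_n$. So (5) also proves the second claim. ∎

**Proposition 7.** *A continuous invariant $I$ on $\mathcal E^{1-}$ is unchanged by planar moves of smooth fields.*

*Proof.* Near any point of $U$, the function $b$ is a coordinate of a chart in which $\mu$ is Lebesgue measure. A partition of unity splits the move into finitely many successive moves with small supports. After a translation and a dilation, we may therefore assume that $3Q\subset U$, that $\operatorname{supp}h\subset Q$, and that $db$ is a constant multiple of $dy$.

Let $u$ be the field of $dh\wedge db$. Both $w$ and $u$ annihilate $dy$. Extend the maps of Lemma 6 to $M$ by the identity. Then $(\Phi_n)_*w$ and $(\Phi_n)_*(w+u)$ converge in $\mathcal E^{1-}$ to the same limit $w_\infty$. Hence $I(w)=I(w_\infty)=I(w+u)$. ∎

## 6. Proof of Theorem B

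Let $I$ be a continuous invariant on $\mathcal E^{1-}$. By Proposition 7, Lemma 1 applies to $I$. We use the relation between helicity and the Calabi invariant found by Gambaudo and Ghys [GG]. Edtmair and Seyfaddini [ES] also use plug insertion, to characterize an extension of helicity.

A *box* for $\omega\in\mathcal E$ is a cube $B=[-r,r]^3$ in a flow chart containing $10B$. A *plug* in $B$ is a form $\sigma=d\beta$, with $\operatorname{supp}\beta\subset\operatorname{int}B$, such that every orbit of $\omega+\sigma$ in $B$ runs from the bottom face to the top face. Its holonomy lies in the group $\mathcal G$ of compactly supported area-preserving diffeomorphisms of the open square.

For $h\in C_c^\infty(\operatorname{int}B)$, the form $dh\wedge dz$ is a plug. Its holonomy is generated by the Hamiltonian $h$, with $z$ as time. We need two classical facts.

* Every element of $\mathcal G$ arises in this way. This follows from Smale's theorem [Sm] and Moser's argument.
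* The integral $\int h\,\mu$ depends only on the holonomy. It defines the Calabi homomorphism $\mathcal G\to\mathbb R$, whose kernel is the commutator subgroup (Banyaga [Ba]).

**Lemma 8.** *Let $\omega\in\mathcal E$, and suppose that $\{\omega\ne0\}$ is nonempty and connected. There is a unique continuous function $J_\omega:\mathbb R\to\mathbb R$ such that*

$$I(\omega+\sigma)=J_\omega\big(\mathcal H(\omega+\sigma)\big)$$

*for every plug $\sigma$ in every box. Moreover, $J_{\omega+\sigma}=J_\omega$.*

*Proof.* *Step 1: only the holonomy matters.* Let $\sigma,\sigma'$ be plugs in $B$ with the same holonomy. Extend $x,y$ from the bottom face to first integrals $a,b$ of $\omega+\sigma$, and to first integrals $a',b'$ of $\omega+\sigma'$. On $B$ we have

$$\omega+\sigma=da\wedge db,\qquad\omega+\sigma'=da'\wedge db'.$$

Also $(a,b)=(a',b')$ near $\partial B$. So

$$da\wedge db\ \longrightarrow\ da'\wedge db\ \longrightarrow\ da'\wedge db'$$

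is a pair of planar moves. Hence $I(\omega+\sigma)$ and $\mathcal H(\omega+\sigma)$ depend only on the holonomy $\phi$. Write $I(\omega+\sigma)=j(\phi)$.

*Step 2: only the Calabi invariant matters.* Realize $\phi_1,\dots,\phi_4\in\mathcal G$ by Hamiltonian plugs in four horizontal slabs of $B$ of equal height. Use Lemma 1 to slide the second plug by $3r$ in the $x$-direction. Slide the third plug down into the vacant slab. Then slide the second plug up, and back into the third slab. At each step, the base form in Lemma 1 is $\omega$ plus the other three plugs. We obtain

$$j(\phi_4\phi_3\phi_2\phi_1)=j(\phi_4\phi_2\phi_3\phi_1).$$

So $j$ factors through the abelianization of $\mathcal G$, hence through the Calabi homomorphism. By (2), there is a function $J_B$ with $I(\omega+\sigma)=J_B(\mathcal H(\omega+\sigma))$ for all plugs in $B$. Explicitly, if $\int h\,\mu=1/2$, then

$$J_B(\kappa)=I\big(\omega+(\kappa-\mathcal H(\omega))\,dh\wedge dz\big).\tag{6}$$

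In particular, $J_B$ is unique and continuous.

*Step 3: independence of the box.* Let $B,B'$ be boxes with a common interior point. Take a tiny cube $B_0$ about this point in the coordinates of $B$. Each orbit segment of $B'$ meets $B_0$ in at most one vertical segment of $B_0$. So for $h$ supported in $\operatorname{int}B_0$, all the forms $t\,dh\wedge dz$ are plugs in both $B$ and $B'$. By (6), $J_B=J_{B'}$. Connectedness now gives a single function $J_\omega$.

Finally, $\omega+\sigma$ has the same zeros as $\omega$. Take a tiny box in $B$ above the support of $\beta$. If $\sigma'$ is a Hamiltonian plug in it, then $\sigma+\sigma'$ is a plug for $\omega$ in $B$. Hence $J_{\omega+\sigma}=J_\omega$. ∎

Flow charts can be chosen continuously in $\omega$. So (6) shows that $\omega\mapsto J_\omega(\kappa)$ is $C^\infty$-continuous on the set where it is defined. It is also an invariant.

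**Lemma 9.** *The map $\omega\mapsto J_\omega$ is locally constant on $\mathcal N$.*

*Proof.* Let $\omega\in\mathcal N$. First suppose that $\omega_t=\omega+t\,d\beta$ has no zero on $\operatorname{supp}\beta$ for $0\le t\le1$. We claim that

$$J_{\omega+d\beta}=J_\omega.\tag{7}$$

Fix $t_0$. Cover $\operatorname{supp}\beta$ by the interiors of finitely many boxes for $\omega_{t_0}$, and take a subordinate partition of unity $\rho_i$. Add the forms $(t-t_0)\,d(\rho_i\beta)$ one at a time. For $t$ near $t_0$, each is a plug for the preceding form, in a slightly perturbed box. By Lemma 8, $J_{\omega_t}$ is locally constant in $t$. This proves (7).

Now let $\omega'$ be close to $\omega$. After a volume-preserving isotopy close to the identity, we may assume that they have the same zeros. Put $\sigma=\omega'-\omega$ and $\varepsilon=\|\sigma\|_{C^1}$, and let $\varrho$ be the distance to the zero set.

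Choose a primitive $\beta$ of $\sigma$ that equals the radial Poincaré primitive near each zero. There we have $|\beta|\le C\varepsilon\varrho^2$ and $|\nabla\beta|\le C\varepsilon\varrho$, where $C$ now depends on $\omega$. Let $\chi_r$ vanish for $\varrho\le r$ and equal 1 for $\varrho\ge2r$, with $|\nabla^j\chi_r|\le Cr^{-j}$ for $j\le2$. For small $r$, the form $\sigma_r=d(\chi_r\beta)$ satisfies

$$|\sigma_r|\le C\varepsilon\varrho,\qquad|\nabla\sigma_r|\le C\varepsilon,\qquad\sigma_r=\sigma\ \text{ where }\varrho\ge2r .$$

By interpolation, $\sigma_r\to\sigma$ in $\mathcal E^{1-}$.

Nondegeneracy gives $|\omega|\ge c\varrho$ for some $c>0$. So for small $\varepsilon$, the forms $\omega+t\sigma_r$, $0\le t\le 1$, have no new zeros. By (7), $J_{\omega+\sigma_r}=J_\omega$.

Any fixed plug $\sigma'$ for $\omega'$ is also a plug for $\omega+\sigma_r$ when $r$ is small. Letting $r\to0$ in

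$$I(\omega+\sigma_r+\sigma')=J_\omega\big(\mathcal H(\omega+\sigma_r+\sigma')\big)$$

gives $J_{\omega'}=J_\omega$. ∎

*Proof of Theorem B.* Let $\omega_0,\omega_1\in\mathcal N$, and let $\omega_t$ be the segment joining them. Choose a finite-dimensional space $E\subset\mathcal E$ whose 1-jets at each point span all 1-jets of divergence-free fields. It exists by compactness: in volume-preserving charts, cut off vector potentials of affine divergence-free fields.

The jets with $w=0$ and $\det Dw=0$ form a finite union of submanifolds of codimension at least 4. By parametric transversality, for almost every $e\in E$, only countably many pairs $(p,t)$ are degenerate zeros of $\omega_t+e$.

For such $e$, every $\omega_t+e$ has a countable zero set, whose complement is connected. So $t\mapsto J_{\omega_t+e}(\kappa)$ is defined and continuous on $[0,1]$. By Lemma 9, it is locally constant off a countable set. Its image is therefore countable, so it is constant. Letting $e\to0$ gives $J_{\omega_0}=J_{\omega_1}$.

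Thus $J_\omega$ is one continuous function $f$ for all $\omega\in\mathcal N$. Taking $\sigma=0$ in Lemma 8 gives $I=f\circ\mathcal H$ on $\mathcal N$. Since $\mathcal N$ is dense in $\mathcal E^{1-}$, this holds everywhere. ∎
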